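\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Rigidity of Pseudo-Sonic Curves and Surfaces]{Rigidity of Pseudo-Sonic Curves and Surfaces in Shock-Free Self-Similar Solutions of the Euler Equations for Potential Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study self-similar potential flows of a polytropic gas in two and three space dimensions whose velocity is merely continuous. We prove that every such flow in the whole space, without vacuum and with bounded velocity, is uniform in a ball whose boundary is pseudo-sonic. In particular, if the pseudo-subsonic region is connected, then it is this ball. There is no assumption of smallness or symmetry, and none on the pseudo-sonic set or on the pseudo-supersonic flow. We also prove a local version, and a version for flows in a wedge. The proofs rest on two opposite estimates at a pseudo-sonic point. The first is a nonlinear Hopf lemma, valid in dimensions two and three. The second holds for continuous weak solutions in every dimension, and combines a sup-convolution of the potential with the maximality of the mass flux at sonic speed. As an application, we show that weak Riemann data whose even part is not constant admit no continuous admissible self-similar solution.
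\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the transition from pseudo-supersonic to pseudo-subsonic flow in self-similar solutions of the Euler equations for potential flow. These solutions describe multidimensional Riemann problems and the diffraction of waves by corners. Their equation is hyperbolic in the far field and elliptic near a maximum of the pseudo-potential. The set where the type changes is not known in advance.

Most of the rigorous theory treats configurations in which the pseudo-subsonic region is enclosed by shocks, walls, and sonic arcs of given uniform states; see \cite{BCF,CF,EL2} and the references therein. Continuous solutions have been constructed in the radial class \cite{ZZ}, and for the interaction of strong rarefaction waves, which produces vacuum \cite{LZ}. The ellipticity principle of Elling--Liu \cite{EL1} excludes pseudo-sonic points in the interior of a region where a $C^3$ solution is nowhere pseudo-supersonic.

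Chen--Feldman--Gao--Xiang \cite{CFGX} recently asked what shape the pseudo-sonic curve has when the flow outside it is not uniform. They consider planar solutions that are $C^2$ on each side of a $C^{1,1}$ pseudo-sonic curve. They show that the curve is circular if the pseudo-velocity is normal to it. They then give local sufficient conditions for normality, which are modeled on small perturbations of regular shock reflection.

Behind this question lies a more basic one: \emph{can a non-uniform pseudo-subsonic region be bounded by a pseudo-sonic curve or surface alone, with no shock?} In linear acoustics this is the usual situation, since the solution inside the sonic circle is a nonconstant harmonic function in suitable coordinates. The evidence for the nonlinear equations points the other way. A slowly expanding sphere or cylinder is preceded by a very weak shock, as computed by Taylor \cite{Ta} and Lighthill \cite{Li}. Numerical solutions develop shocks near the pseudo-sonic curve even if the data contain only rarefaction waves \cite{Gl,TK}. To our knowledge, no general theorem accounts for this.

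We prove such a theorem in the physical dimensions $d=2,3$. By Theorem \ref{thm1}, \emph{every continuous self-similar potential flow in $\R^d$, without vacuum and with bounded velocity, is uniform in a ball bounded by pseudo-sonic points}. If the pseudo-sonic set is a connected curve or surface, then it is a circle or a sphere, and the whole pseudo-subsonic flow is uniform. The solution is only required to be a weak solution with continuous velocity. Theorem \ref{thm2} is a local version, which allows shocks elsewhere in the flow, and Theorem \ref{thm3} treats wedges. These results may be compared with Morawetz's theorem \cite{Mo} that shock-free steady transonic flows past profiles are exceptional. In Theorem \ref{thm1} there are no exceptions.

The proof examines the highest level $\{\varphi=m\}$ of the pseudo-potential that contains a pseudo-sonic point. Let $q$ be the pseudo-speed and $c$ the sonic speed. We first show that, unless the flow above this level is uniform, the ratio $(c^2-q^2)/(\varphi-m)$ tends to infinity as $\varphi\downarrow m$. This uses the minimum principle for the density, known from \cite{EL2,Se}, and two barriers. A barrier at a pseudo-sonic point, of a different kind, is also used in \cite{CFGX}.

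The main step is to show that a continuous weak solution cannot behave in this way. No derivative of the velocity is available on the pseudo-supersonic side, and no comparison principle holds there. We replace the potential by a sup-convolution whose values are inherited from pseudo-subsonic points only. Its second derivatives are estimated by doubling the variables, in the manner of Ishii--Lions \cite{IL} and Andrews--Xiong \cite{AX}. We then use it as a test function in the conservation of mass. The only other information needed on the pseudo-supersonic side is the classical fact that the mass flux is largest at sonic speed.

As an application, Theorem \ref{thm4} gives an explicit condition on weak Riemann data, in two and three dimensions, under which every admissible self-similar solution is discontinuous.

Two limits of our results should be stated. They do not apply to a pseudo-subsonic region that is bounded in part by a shock, so they complement the results of \cite{CFGX} on regular reflection. Also, we do not exclude further components of the pseudo-subsonic region, out of which the gas flows again. Such components do exist locally.

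In \S 2, we introduce the equation and state the main theorems. In \S 3 and \S 4, we prove the two estimates at a pseudo-sonic point. In \S 5, we deduce the main theorems. In \S 6, we give the application to Riemann problems. The appendix contains two examples.

\section{Self-Similar Potential Flow and Rigidity of the Pseudo-Sonic Set}

\subsection{The equation and shock-free flows}
Let $\gamma>1$ and $\xi=x/t\in\R^d$. The pseudo-potential $\varphi$ and the density $\rho$ satisfy
\begin{equation}\label{pf}
\di(\rho D\varphi)+d\rho=0,\qquad h:=\rho^{\gamma-1}=K-\varphi-\tfrac12|D\varphi|^2,
\end{equation}
where $K$ is the Bernoulli constant. The velocity is $u=D\varphi+\xi$, the pseudo-speed is $q=|D\varphi|$, and $c^2=(\gamma-1)h$. We write
\begin{equation}\label{G}
G:=c^2-q^2=(\gamma+1)h-2(K-\varphi)=(\gamma-1)(K-\varphi)-\tfrac{\gamma+1}{2}q^2 .
\end{equation}
From now on we drop the prefix ``pseudo''. A point is subsonic, sonic, or supersonic according as $G>0$, $G=0$, or $G<0$.

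\begin{defn}
A \emph{shock-free flow} in an open set $\cO\subset\R^d$ is a function $\varphi\in C^1(\cO)$, with $h\ge0$, that satisfies \eqref{pf} in the sense of distributions. A \emph{uniform sonic ball} of the flow is a ball $B_{c_0}(\xi_0)\subset\cO$, $c_0>0$, in which $u\equiv\xi_0$ and $c\equiv c_0$.
\end{defn}

A uniform sonic ball is subsonic, and $G$ tends to zero at its boundary. It is therefore a connected component of the subsonic region.

A shock-free flow is $C^\infty$ in its subsonic region. Indeed, \eqref{pf} is locally uniformly elliptic there because $D\varphi$ is continuous, so that difference quotients and the De Giorgi--Nash and Schauder estimates apply; see \cite{GT}.

\subsection{Main theorems}
If $u=o(|\xi|)$ at infinity, then $\varphi\to-\infty$, so that $\varphi$ attains its maximum.

\begin{thm}\label{thm1}
Let $d\in\{2,3\}$, and let $\varphi$ be a shock-free flow in $\R^d$ with $u=o(|\xi|)$ as $|\xi|\to\infty$. Let $\xi_0$ be a maximum point of $\varphi$, and assume that $\rho(\xi_0)>0$. Then the following hold{\rm :}
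\begin{enumerate}[\rm (i)]
\item $B_{c(\xi_0)}(\xi_0)$ is a uniform sonic ball.
\item $\rho\ge\rho(\xi_0)$ at every subsonic or sonic point.
\item If the subsonic region is connected, then it is this ball. The same is true if the sonic set is a connected $C^1$ hypersurface, and the sonic set is then the sphere $\partial B_{c(\xi_0)}(\xi_0)$.
\end{enumerate}
\end{thm}

\begin{rem}
The flow outside the ball need not be uniform. A planar rarefaction wave and the weak radial outflows of \cite{ZZ} are examples.
\end{rem}

The next theorem requires continuity only near the component under consideration.

\begin{thm}\label{thm2}
Let $d\in\{2,3\}$, and let $\varphi$ be a shock-free flow in $\cO$. Let $\Omega$ be a connected component of the subsonic region such that $\overline\Omega$ is a compact subset of $\cO$ on which $\rho>0$. Let $Q$ be a maximum point of $\varphi$ on $\partial\Omega$. Then either
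\begin{enumerate}[\rm (i)]
\item $\Omega$ is a uniform sonic ball{\rm ;} or
\item the gas leaves $\Omega$ at $Q${\rm :} $Q+\theta D\varphi(Q)\notin\overline\Omega$ for all small $\theta>0$.
\end{enumerate}
\end{thm}

Thus a non-uniform subsonic region that the gas enters along its whole boundary must reach a discontinuity, a wall, or vacuum. Alternative (ii) does occur; see \S\ref{ex1}.

\begin{thm}\label{thm3}
Let $\Lambda\subset\R^2$ be a wedge with vertex $0$ and opening angle $\Theta\in(0,2\pi)$. Let $\varphi\in C^1(\overline\Lambda)$ be a shock-free flow in $\Lambda$ with $u=o(|\xi|)$ at infinity and $D\varphi\cdot\nu=0$ on the walls. Let $\xi_0\in\overline\Lambda$ be a maximum point of $\varphi$ with $\rho(\xi_0)>0$. Then $u\equiv\xi_0$ and $c\equiv c(\xi_0)$ in the component of $\Lambda\cap B_{c(\xi_0)}(\xi_0)$ whose closure contains $\xi_0$.
\end{thm}

For Lipschitz solutions in the plane, irrotationality need not be assumed.

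\begin{cor}\label{cor}
Let $(\rho,u)$ be a locally Lipschitz self-similar solution in $\R^2$ of the isentropic Euler equations with pressure $\frac{\gamma-1}{\gamma}\rho^\gamma$. If $\rho>0$ and $u$ is bounded, then it is a potential flow, and the conclusions of {\rm Theorem \ref{thm1}} hold.
\end{cor}

\subsection{Two estimates at a sonic level}
Let $\varphi$ be a shock-free flow in $\cO$. A \emph{subsonic cap} at level $m$ is a connected component $V$ of $\{\varphi>m\}$ such that $V$ is subsonic and $\overline V$ is a compact subset of $\cO$ on which $\rho>0$. Set
\[
s:=\varphi-m,\qquad h_0:=\frac{2(K-m)}{\gamma+1}>0,\qquad c_0^2:=(\gamma-1)h_0,\qquad g:=h-h_0 .
\]
Then $s=0$ on $\partial V$, and \eqref{G} becomes
\begin{equation}\label{Gg}
G=(\gamma+1)g+2s .
\end{equation}
The theorems above follow from two propositions about the condition
\begin{equation}\label{super}
\lim_{\delta\downarrow0}\ \inf_{V\cap\{s<\delta\}}\frac{G}{s}=\infty .
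\end{equation}

\begin{prop}\label{propA}
Let $d\in\{2,3\}$, and let $V$ be a subsonic cap. Then either $V$ is a uniform sonic ball with $h\equiv h_0$, or $h>h_0$ in $V$ and \eqref{super} holds.
\end{prop}

\begin{prop}\label{propB}
Let $d\ge2$, and let $V$ be a subsonic cap for which \eqref{super} holds. Then $\partial V$ contains no sonic point.
\end{prop}

\section{Proof of Proposition \ref{propA} for the Growth of the Density in a Subsonic Cap}

In the subsonic region, put $U:=D\varphi$, $B:=Du=D^2\varphi+I$, and $\A:=c^2I-U\otimes U>0$. Then \eqref{pf} gives
\begin{equation}\label{nd}
\A:B=0,\qquad Dh=-BU,\qquad \A:D^2\varphi=q^2-dc^2 .
\end{equation}

\begin{lem}\label{lemh}
In the subsonic region,
\begin{equation}\label{heq}
\A:D^2h+2U\cdot Dh+2|Dh|^2+\frac{\gamma-1}{c^2}(U\cdot Dh)^2=-\A:B^2\le0 .
\end{equation}
\end{lem}

\begin{proof}
Differentiating $Dh=-BU$ gives $D^2h=-(U\cdot D)B-B^2+B$. Since $\A:B=0$,
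\[
\A:D^2h=\big((U\cdot D)\A\big):B-\A:B^2 .
\]
We have $(U\cdot D)U=-(Dh+U)$, so that
\[
(U\cdot D)\A=(\gamma-1)(U\cdot Dh)I+(Dh+U)\otimes U+U\otimes(Dh+U).
\]
We contract with $B$, using $BU=-Dh$ and $c^2\tr B=U\cdot BU=-U\cdot Dh$. This gives \eqref{heq}.
\end{proof}

\begin{proof}[Proof of {\rm Proposition \ref{propA}}] We argue in three steps.

\smallskip
{\bf 1}. On $\partial V$, we have $s=0$ and $G\ge0$, so that $g\ge0$ by \eqref{Gg}. By \eqref{heq} and the strong minimum principle, either $g>0$ in $V$ or $g\equiv0$ in $V$.

If $g\equiv0$, then $B=0$ by \eqref{heq}, so that $u$ equals a constant $\xi_0$ in $V$. The Bernoulli law gives $s=\frac12(c_0^2-|\xi-\xi_0|^2)$ in $V$. Hence $V\subset B_{c_0}(\xi_0)$ and $\partial V\subset\partial B_{c_0}(\xi_0)$, which means that $V=B_{c_0}(\xi_0)$. From now on, we assume that $g>0$ in $V$.

\smallskip
{\bf 2}. We prove a comparison principle. Let $A:=6/c_0^2$. Let $N,\delta>0$ be such that $\Gamma:=(2+(\gamma+1)N)\delta\le c_0^2/2$. Suppose that $f\in C^2([0,\delta])$ satisfies $f(0)=0$, $0\le f'\le N$, $f(\delta)\le g$ on $V\cap\{s=\delta\}$, and
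\begin{equation}\label{bar}
y\,(f''-Af')+2(f')^2>0\quad\text{on }(0,\delta),\qquad\text{for all }y\in[0,\Gamma].
\end{equation}
We claim that $g\ge f(s)$ in $V\cap\{s<\delta\}$.

Otherwise, $g-f(s)$ has a negative minimum at an interior point of this set. At that point, $0<G\le\Gamma$ by \eqref{Gg}. Since $c\ge c_0$, this yields $q^2\ge c_0^2/2$. Moreover,
\[
Dh=f'U,\qquad D^2h\ge f'D^2\varphi+f''U\otimes U .
\]
Then \eqref{nd}--\eqref{heq} imply
\[
0\ge q^2Gf''+(3q^2-dc^2)f'+2q^2(f')^2 .
\]
Since $d\le3$, we have $3q^2-dc^2\ge-3G\ge-Aq^2G$. This contradicts \eqref{bar}.

\smallskip
{\bf 3}. Let $\ell:=\lim_{\delta\downarrow0}\inf_{V\cap\{s<\delta\}}g/s$. First take $N=1$, fix an admissible $\delta$, and let $f=\eta(e^{As}-1)$. Then \eqref{bar} holds. The other conditions hold for small $\eta>0$, because $V\cap\{s=\delta\}$ is a compact subset of $V$. Thus $\ell>0$.

Suppose that $\ell<\infty$. Take $N=2\ell$, $0<\eta<\ell/6$, and
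\[
f(s)=(\ell+\eta)s-\frac{2\eta}{\delta}s^2 .
\]
Then $\ell/2\le f'\le2\ell$, and the left-hand side of \eqref{bar} is at least
\[
\tfrac12\ell^2-\big(2+2(\gamma+1)\ell\big)(4\eta+2A\ell\delta).
\]
This is positive if $\eta$ and $\delta$ are small. With $\eta$ fixed, the definition of $\ell$ shows that $f(\delta)=(\ell-\eta)\delta\le g$ on $V\cap\{s=\delta\}$ for small $\delta$. Step 2 now gives $\ell\ge f'(0)=\ell+\eta$, a contradiction. Hence $\ell=\infty$, and \eqref{super} follows from \eqref{Gg}.
\end{proof}

\section{Proof of Proposition \ref{propB} for Continuous Weak Solutions}

Throughout this section, we assume \eqref{super} and suppose that the compact set
\[
Z:=\{\xi\in\partial V\,:\,G(\xi)=0\}
\]
is not empty. We will derive a contradiction.

\subsection{A change of unknown}
Near $Z$, define
\[
\mu^2:=\frac{\gamma-1}{\gamma+1},\qquad R:=\frac{\sqrt{2(K-\varphi)}}{\mu}>0,\qquad\lambda:=|DR| .
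\]
Then $D\varphi=-\mu^2R\,DR$, and
\[
h=\tfrac12\mu^2R^2(1-\mu^2\lambda^2),\qquad G=\tfrac{\gamma+1}{2}\mu^4R^2(1-\lambda^2).
\]
Thus the subsonic points are those with $\lambda<1$. We multiply the test functions in \eqref{pf} by the $C^1$ function $R^{-1/\mu^2}$. Since $\mu^{-2}=1+\frac{2}{\gamma-1}$, this gives
\begin{equation}\label{Req}
\di F(DR)=S
\end{equation}
in the sense of distributions, where
\[
F(p):=(1-\mu^2|p|^2)^{\frac1{\gamma-1}}p,\qquad
S:=\frac{(1-\mu^2\lambda^2)^{\frac1{\gamma-1}}(d-\lambda^2)}{\mu^2R}.
\]
The modulus of the flux is $|F(p)|=j(|p|)$, with
\[
j(\lambda)=\lambda(1-\mu^2\lambda^2)^{\frac1{\gamma-1}},\qquad j'(\lambda)=(1-\lambda^2)(1-\mu^2\lambda^2)^{\frac1{\gamma-1}-1}.
\]
In particular, $j'(1)=0$ and $\kappa:=-j''(1)>0$. For $p\ne0$ and $\tau=p/|p|$,
\begin{equation}\label{DF}
DF(p)=j'(|p|)\,\tau\otimes\tau+\frac{j(|p|)}{|p|}(I-\tau\otimes\tau).
\end{equation}
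Hence $DF(p)\ge0$ for $|p|\le1$. We write $\cL v:=DF(Dv):D^2v$.

Let $R_0$ be the value of $R$ on $\{\varphi=m\}$, and let $r:=R_0-R$, which is comparable to $s$. Let $W_\delta$ be the open $\delta$-neighborhood of $Z$. Near a point of $Z$, we have $Dr\ne0$, so that $\{r>0\}$ is the region on one side of the $C^1$ graph $\{r=0\}$. We can therefore fix $\delta_0>0$ such that $\overline{W_{2\delta_0}}\subset\cO$ and, within $\overline{W_{2\delta_0}}$,
\begin{gather}
\{r>0\}\subset V,\qquad \{r=0\}\subset\partial V,\label{loc}\\
R\ge\frac{R_0}2,\qquad \frac12\le\lambda\le\frac{1+\mu}{2\mu},\qquad j(\lambda)\le j(1)-\frac\kappa4(\lambda-1)^2 .\label{jmax}
\end{gather}

Three more constants are chosen, in the following order. The first is a large number $L\ge1$, which depends only on $\gamma$, $d$, and $R_0$ and is specified in Lemma \ref{lempt}. Next, by \eqref{super} and \eqref{loc}, we choose $\delta\in(0,\delta_0)$ such that
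\begin{equation}\label{slope}
1-\lambda\ge5Lr\qquad\text{in }\overline{W_{2\delta}}\cap\{r>0\}.
\end{equation}
Finally, $\varepsilon>0$ is taken small. Constants denoted by $C$ depend only on $\gamma$, $d$, and $R_0$. The symbol $o(1)$ refers to $\varepsilon\to0$ with $L$ and $\delta$ fixed. Set
\[
w:=r+\varepsilon,\qquad\text{so that}\qquad \di F(Dw)=-S,\qquad |Dw|=\lambda .
\]

\subsection{The sup-convolution}
For $a>0$ and $0\le b\le a$, let
\[
\Pi(a,b):=a-b+L\big(a^2-a^{1/2}b^{3/2}\big).
\]
For $b>0$ and $z:=\sqrt{b/a}\in(0,1]$,
\begin{equation}\label{Pi}
\begin{aligned}
\Pi_a&=1+La\big(2-\tfrac12z^3\big),&\qquad \Pi_{aa}&=L\big(2+\tfrac14z^3\big),\\
-\Pi_b&=1+\tfrac32Laz,&\qquad \Pi_{bb}&=-\frac{3L}{4z}.
\end{aligned}
\end{equation}
As $b$ increases from $0$ to $a$, $\Pi(a,b)$ decreases from $a+La^2$ to $0$. For $a>0$ and $0\le l<a+La^2$, let $P(a,l)$ be the solution $b$ of $\Pi(a,b)=l$. Let $P(a,l):=0$ for all other $(a,l)\in\R\times[0,\infty)$. Then $P$ is locally Lipschitz, and $P(a,0)=a_+$. On $\{P>0\}$, it is smooth up to $l=0$, with $P_a=-\Pi_a/\Pi_b>0$ and $P_l=1/\Pi_b<0$.

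For $x\in W_\delta$, define
\begin{equation}\label{v}
v(x):=\max_{|y-x|\le\delta}P\big(w(y),|y-x|\big).
\end{equation}
The function $v$ is locally Lipschitz, and $v\ge w_+$. Consider the open sets
\[
W^+:=\{x\in W_\delta\,:\,v(x)>0\},\qquad E:=\{x\in W_\delta\,:\,v(x)>w_+(x)\}\subset W^+ .
\]

\begin{lem}\label{lemenv}
The following statements hold for small $\varepsilon$.
\begin{enumerate}[\rm (i)]
\item Let $x\in W^+$, and let $y$ be a maximizer in \eqref{v}. Put $a=w(y)$ and $b=v(x)$. Then $y$ is subsonic. If $y\ne x$, then
\begin{equation}\label{first}
0<b<a<2\varepsilon,\qquad|y-x|\le2a<\delta,\qquad Dw(y)=\frac{\tau}{\Pi_a(a,b)},
\end{equation}
where $\tau:=(y-x)/|y-x|$.
\item $Z\subset E\subset W_{\delta/2}$.
\item $v$ is locally semiconvex in $W^+$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Suppose that $y=x$. Moving $y$ in the direction of $Dw(x)$ does not increase the expression in \eqref{v}. Hence $P_a\lambda(x)+P_l\le0$, that is, $\lambda(x)\le1/\Pi_a<1$.

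Suppose that $y\ne x$, so that $0<b<a$. Moving $y$ toward $x$ gives $Dw(y)\cdot\tau\ge1/\Pi_a$, and thus $1-\lambda(y)\le2La$. If $a\ge2\varepsilon$, then $r(y)\ge a/2$, and this contradicts \eqref{slope}. Hence $a<2\varepsilon$, and $|y-x|\le a+La^2\le2a<\delta$ for small $\varepsilon$. The maximum is therefore attained in the interior of the ball. This gives the formula for $Dw(y)$, and in particular $\lambda(y)<1$.

(ii). A point $x\in Z$ lies in $W^+$, because $w(x)=\varepsilon$. It is sonic, so it is not its own maximizer by (i). Hence $x\in E$.

If $x\in E$, then a maximizer $y$ is different from $x$. By \eqref{first},
\[
|r(y)|<\varepsilon,\qquad1-4L\varepsilon\le\lambda(y)<1,\qquad|y-x|\le4\varepsilon .
\]
As $\varepsilon\to0$, such points $y\in\overline{W_{2\delta}}$ can accumulate only on $\{r=0,\ \lambda=1\}$, which lies in $Z$ by \eqref{loc}. Hence $E\subset W_{\delta/2}$ for small $\varepsilon$.

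(iii). Fix $x_0\in W^+$. By (i), its maximizers form a compact subset of the subsonic region, where $w$ is smooth. If $x$ is close to $x_0$, then $v(x)\ge v(x_0)/2$, and every maximizer $y$ of $x$ is close to this compact set. The function
\[
x'\mapsto P\big(w(x'+y-x),|y-x|\big)
\]
touches $v$ from below at $x$. Its $C^2$ norm in a ball of fixed radius about $x$ is bounded independently of $x$. Hence $v$ is semiconvex near $x_0$.
\end{proof}

By Alexandrov's theorem \cite[\S6.4]{EG}, $v$ has a second-order Taylor expansion at almost every point of $W^+$. Its Hessian $D^2v$ is the density of the absolutely continuous part of the distributional Hessian. From now on, $\cL v$ is computed with this $D^2v$.

\subsection{A pointwise inequality}

\begin{lem}\label{lempt}
If $L$ is large and $\varepsilon$ is small, then $|Dv|<1$ a.e.\ in $W^+$, and the following hold{\rm :}
\begin{enumerate}[\rm (i)]
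\item $Dv=Dw$ and $\cL v+S\ge0$ a.e.\ in $W^+\setminus E$.
\item $\cL v+S\ge-C$ a.e.\ in $E$, and
\begin{equation}\label{pt}
v\,(\cL v+S)>\big(F(Dw)-F(Dv)\big)\cdot Dv\qquad\text{a.e.\ in }E.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in W^+$ be a point at which $v$ has a second-order expansion. If $x\notin E$, then $x$ is its own maximizer, so it is subsonic, and $w$ is smooth near $x$. Since $v-w$ has a minimum at $x$, we have $Dv=Dw$ and $D^2v\ge D^2w$ there. Then $\cL v\ge\cL w=-S$, which proves (i).

Let $x\in E$, and let $y,a,b,\tau$ be as in \eqref{first}. We proceed in three steps.

\smallskip
{\bf 1}. By \eqref{v}, and since $\Pi$ is decreasing in $b$,
\begin{equation}\label{two}
\Pi\big(w(y'),v(x')\big)\le|y'-x'|\qquad\text{for }(x',y')\text{ near }(x,y),
\end{equation}
with equality at $(x,y)$. The first-order conditions give
\[
Dw(y)=\lambda_1\tau,\quad\lambda_1:=\frac1{\Pi_a}<1,\qquad\qquad Dv(x)=\lambda_2\tau,\quad\lambda_2:=-\frac1{\Pi_b}<1 .
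\]
We now use three variations in \eqref{two}. We move $y'$ alone along $\tau$, then $x'$ alone along $\tau$, and then both points by the same multiple of a unit vector $e\perp\tau$. The right-hand side is affine along each variation. The second-order conditions give
\begin{equation}\label{second}
w_{\tau\tau}(y)\le-\lambda_1^3\Pi_{aa},\qquad v_{\tau\tau}(x)\ge\lambda_2^3\Pi_{bb},\qquad\frac{v_{ee}(x)}{\lambda_2}\ge\frac{w_{ee}(y)}{\lambda_1}.
\end{equation}
Let $\Delta_\perp$ denote the trace of the Hessian on $\tau^\perp$. The equation holds classically at the subsonic point $y$, and by \eqref{DF} it reads
\[
j'(\lambda_1)w_{\tau\tau}(y)+j(\lambda_1)\frac{\Delta_\perp w(y)}{\lambda_1}=-S(y).
\]
Since $j'(\lambda_1)>0$ and $j'(\lambda_2)>0$, we obtain from \eqref{DF} and \eqref{second} that
\begin{equation}\label{Lv}
\cL v(x)\ge j'(\lambda_2)\lambda_2^3\Pi_{bb}+\frac{j(\lambda_2)}{j(\lambda_1)}\Big(j'(\lambda_1)\lambda_1^3\Pi_{aa}-S(y)\Big).
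\end{equation}

\smallskip
{\bf 2}. We have $La<2L\varepsilon=o(1)$, and $j'(\lambda)=\kappa(1-\lambda)(1+O(|1-\lambda|))$. By \eqref{Pi}, uniformly in $z$,
\begin{align*}
j'(\lambda_1)\lambda_1^3\Pi_{aa}&=(1+o(1))\,\kappa L^2a\big(2-\tfrac12z^3\big)\big(2+\tfrac14z^3\big)\ge(3-o(1))\,\kappa L^2a,\\
j'(\lambda_2)\lambda_2^3\Pi_{bb}&=-\big(\tfrac98+o(1)\big)\kappa L^2a,\\
j(1)-j(\lambda_2)&=\big(\tfrac98+o(1)\big)\kappa L^2ab .
\end{align*}
Also $|j(\lambda_2)/j(\lambda_1)-1|\le CLa$. The source $S$ is a smooth function of $(\lambda,R)$, and $|R(x)-R(y)|\le Ca$. Hence
\[
\Big|S(x)-\frac{j(\lambda_2)}{j(\lambda_1)}S(y)\Big|\le C\big(La+|\lambda(x)-1|\big).
\]
Substituting into \eqref{Lv}, we find that
\begin{equation}\label{gain}
\cL v(x)+S(x)\ge\big(\tfrac{15}8-o(1)\big)\kappa L^2a-C\big(La+|\lambda(x)-1|\big).
\end{equation}
In particular, $\cL v+S\ge-C$.

\smallskip
{\bf 3}. The point $x$ may be supersonic, and we know nothing about $D^2w$ there. However, $|F(Dw(x))|=j(\lambda(x))$. By \eqref{jmax} and $\frac12\le\lambda_2<1$, at $x$,
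\begin{equation}\label{loss}
\begin{aligned}
\big(F(Dw)-F(Dv)\big)\cdot Dv&\le\lambda_2\big(j(\lambda(x))-j(\lambda_2)\big)\\
&\le\big(\tfrac98+o(1)\big)\kappa L^2ab-\frac\kappa8(\lambda(x)-1)^2 .
\end{aligned}
\end{equation}
We multiply \eqref{gain} by $v(x)=b$ and subtract \eqref{loss}. Since $b\le a$,
\[
Cb\,|\lambda(x)-1|\le\frac\kappa8(\lambda(x)-1)^2+\frac{2C^2}{\kappa}ab .
\]
Thus the left-hand side of \eqref{pt} exceeds the right-hand side by at least
\[
ab\Big(\big(\tfrac34-o(1)\big)\kappa L^2-CL-\frac{2C^2}\kappa\Big).
\]
We fix $L$ so that $\frac12\kappa L^2>CL+2C^2/\kappa$. Then \eqref{pt} holds for small $\varepsilon$.
\end{proof}

\subsection{The contradiction}
\begin{proof}[Proof of {\rm Proposition \ref{propB}}]
Let $\zeta\ge0$ be a Lipschitz function with compact support in $W^+$, and let $v_k$ be standard mollifications of $v$. Near the support of $\zeta$, we have $|Dv_k|\le1$, and $D^2v_k$ is bounded below uniformly in $k$ by Lemma \ref{lemenv}(iii). Since $DF\ge0$ on the unit ball, $\di F(Dv_k)=\cL v_k$ is uniformly bounded below. It converges to $\cL v$ almost everywhere. By Fatou's lemma,
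\[
-\int F(Dv)\cdot D\zeta\ge\int\zeta\,\cL v .
\]
We add the weak form $\int F(Dw)\cdot D\zeta=\int\zeta S$ of the equation for $w$, and obtain
\begin{equation}\label{weak}
\int\big(F(Dw)-F(Dv)\big)\cdot D\zeta\ge\int\zeta\,(\cL v+S).
\end{equation}

Take $\zeta=\chi\,(v-\eta)_+$, where $\eta>0$, and $\chi\in C_c^\infty(W_\delta)$ is nonnegative and equal to $1$ on $W_{\delta/2}\supset E$. By Lemma \ref{lempt}(i), the set $W^+\setminus E$ contributes zero to the left-hand side of \eqref{weak}, and a nonnegative amount to the right-hand side. Hence
\[
\int_{E\cap\{v>\eta\}}\big(F(Dw)-F(Dv)\big)\cdot Dv\ge\int_E(v-\eta)_+(\cL v+S).
\]
Let $\eta\downarrow0$. By dominated convergence on the left and Fatou's lemma on the right,
\[
\int_E\big(F(Dw)-F(Dv)\big)\cdot Dv\ge\int_Ev\,(\cL v+S).
\]
By \eqref{pt}, $E$ has measure zero. But $E$ is open and contains $Z\neq\emptyset$. This is the desired contradiction.
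\end{proof}

\section{Proof of Theorems \ref{thm1}--\ref{thm3} and Corollary \ref{cor}}

Propositions \ref{propA}--\ref{propB} together give the following statement for $d\in\{2,3\}$:
\begin{equation}\label{key}
\text{\emph{A subsonic cap with a sonic boundary point is a uniform sonic ball.}}
\end{equation}

\begin{proof}[Proof of {\rm Theorem \ref{thm1}}]
Since $D\varphi(\xi_0)=0$, we have $K-\varphi\ge h(\xi_0)>0$ everywhere. By \eqref{G}, $D\varphi\ne0$ on $\{G\le0\}$, and $h>0$ on $\{G\ge0\}$. The growth condition gives $G=-(1+o(1))|\xi|^2$ at infinity, so that the closed set $\{G\le0\}$ is not empty. Let $m$ be the maximum of $\varphi$ on this set, attained at $Q$.

The set $\{\varphi>m\}$ is bounded and subsonic, so each of its components is a subsonic cap at level $m$. Since $D\varphi(Q)\ne0$, the point $Q$ lies on the boundary of one of them, and $G(Q)=0$ by continuity. By \eqref{key}, this cap is a uniform sonic ball, and $\varphi=K-h_0$ at its center. It follows that $\varphi(\xi_0)\ge K-h_0>m$, so that $h(\xi_0)\le h_0$. By Proposition \ref{propA}, the cap containing $\xi_0$ is then also a uniform sonic ball. Its center is the critical point $\xi_0$. This proves (i).

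Proposition \ref{propA} gives $h\ge h_0$ in $\{\varphi>m\}$. At a point where $\varphi\le m$ and $G\ge0$, the same inequality follows from \eqref{Gg}. This proves (ii).

The first part of (iii) holds because the ball is a component of the subsonic region. If the sonic set is a connected $C^1$ hypersurface, then the sphere is open and closed in it, so that the two coincide. In that case, $G$ has no zero in the exterior of the closed ball, and is therefore negative there.
\end{proof}

\begin{proof}[Proof of {\rm Theorem \ref{thm2}}]
Let $m=\varphi(Q)$. The point $Q$ is sonic and $\rho(Q)>0$, so that $D\varphi(Q)\ne0$. Choose a neighborhood $\mathcal N$ of $Q$ such that $\mathcal N^+:=\mathcal N\cap\{\varphi>m\}$ is connected. The set $\{\varphi>m\}$ does not meet $\partial\Omega$. Hence either $\mathcal N^+\cap\overline\Omega=\emptyset$, which gives (ii), or the component $V$ of $\{\varphi>m\}$ containing $\mathcal N^+$ lies in $\Omega$. In the second case, $V$ is a subsonic cap with $Q\in\partial V$. By \eqref{key}, it is a uniform sonic ball, and thus $V=\Omega$.
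\end{proof}

\begin{proof}[Proof of {\rm Theorem \ref{thm3}}]
We glue two copies of $\overline\Lambda$ along the walls and extend $\varphi$ evenly. The result is a surface which is locally Euclidean except at the vertex. Equation \eqref{pf} is invariant under Euclidean motions. By the slip condition, $\varphi$ is a shock-free flow on this surface away from the vertex. If $\Theta=\pi$, then Theorem \ref{thm1} applies directly. Otherwise, the two slip conditions give $D\varphi(0)=0$.

We repeat the proof of Theorem \ref{thm1} on this surface. Steps 2--3 of \S3 use the equation only at points where $q^2\ge c_0^2/2$, and so never at the vertex. The argument of \S4 takes place near $Z$, which does not contain the vertex. It involves only short segments, which lie in Euclidean charts, and \eqref{weak} is obtained with a partition of unity.

It remains to justify the strong minimum principle of Step 1 of \S3 when the vertex lies in the cap. By \eqref{pf} and \eqref{nd},
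\[
\di(\rho c^{-2}\A)=\rho c^{-2}\big(2Dh+(d+1)U+(\gamma-1)c^{-2}(U\cdot Dh)U\big).
\]
Hence \eqref{heq} with $d=2$ can be written as
\[
\di(\rho c^{-2}\A Dh)-\rho c^{-2}U\cdot Dh=-\rho c^{-2}\A:B^2\le0 .
\]
Near the vertex, this operator is uniformly elliptic with bounded coefficients. It keeps this form under the bi-Lipschitz map of the surface onto the plane that rescales the polar angle. The function $h$ is a bounded supersolution in a punctured disc. By Caccioppoli's inequality with a logarithmic cutoff at the puncture, it is an $H^1_{\rm loc}$ supersolution in the whole disc. The strong minimum principle \cite[Theorem 8.19]{GT} therefore applies.

We conclude that $h\equiv h_0$ and $B=0$ in the cap containing $\xi_0$. In the part of the cap that lies in $\Lambda$, we then have $u\equiv\xi_0$ and $s=\frac12(c_0^2-|\xi-\xi_0|^2)$. This part is thus the stated component of $\Lambda\cap B_{c_0}(\xi_0)$.
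\end{proof}

\begin{proof}[Proof of {\rm Corollary \ref{cor}}]
We use the transport law for the vorticity on which the arguments of \cite{Se,CFX} are based. With $U=u-\xi$, the equations are
\[
\di(\rho U)+2\rho=0,\qquad(U\cdot D)U+U+Dh=0 .
\]
Taking the curl, we see that $\omega=\operatorname{curl}u\in L^\infty_{\rm loc}$ satisfies $\di(\omega U)+\omega=0$. Let $X_\theta$ be the flow of the locally Lipschitz field $U$, and let $J_\theta$ be its Jacobian. Then, almost everywhere,
\[
\rho(X_\theta)J_\theta=e^{-2\theta}\rho,\qquad\omega(X_\theta)J_\theta=e^{-\theta}\omega .
\]
Hence $(\omega/\rho)(X_\theta)=e^\theta\omega/\rho$. Every large ball is mapped into itself by $X_\theta$ for $\theta>0$, and $\omega/\rho$ is bounded on it. Letting $\theta\to\infty$ gives $\omega=0$. Then $U=D\varphi$, and the momentum equation integrates to the Bernoulli law.
\end{proof}

\section{Formation of Discontinuities in Riemann Problems}

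If $\varphi$ is a shock-free flow in $\R^d$, then $(\rho,u)(x/t)$ is a weak solution for $t>0$ of
\begin{equation}\label{td}
\rho_t+\di(\rho u)=0,\qquad u_t+\nabla\big(\tfrac12|u|^2+\rho^{\gamma-1}\big)=0 .
\end{equation}
Its initial data are its limit in $L^1_{\rm loc}$ as $t\downarrow0$, if this limit exists. We call the flow \emph{admissible} if
\begin{equation}\label{en}
\big(\tfrac12\rho|u|^2+\tfrac1\gamma\rho^\gamma\big)_t+\di\big(\rho u(\tfrac12|u|^2+\rho^{\gamma-1})\big)\le0 .
\end{equation}
By the chain rule, this holds automatically if $\rho>0$ and $u\in W^{1,1}_{\rm loc}$.

\begin{thm}\label{thm4}
Let $d\in\{2,3\}$ and $M>1$. Let $r_0$ be a function and $v_0$ a curl-free vector field on $\R^d$, both bounded and homogeneous of degree zero. Assume that
\begin{equation}\label{even}
(r_0,v_0)(x)+(r_0,v_0)(-x)\quad\text{is not a.e.\ constant}.
\end{equation}
Then there exists $\varepsilon_0>0$ with the following property. If $0<\varepsilon<\varepsilon_0$ and
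\[
\big\|(\rho_0-1,u_0)-\varepsilon(r_0,v_0)\big\|_{L^2(B_1)}\le\varepsilon_0\,\varepsilon ,
\]
then no admissible shock-free flow with $\rho\le M$ and $|u|\le M$ has initial data $(\rho_0,u_0)$.
\end{thm}

\begin{rem}
The theorem applies, for instance, to a gas at rest with density $1+\varepsilon x_1x_2/|x|^2$. These data are smooth away from the origin, so the discontinuity does not originate in the far field. Condition \eqref{even} cannot be dropped, since planar rarefaction waves and radial outflows are shock-free.
\end{rem}

Let $\bar c:=\sqrt{\gamma-1}$. We need one fact about the linearized system.

\begin{lem}\label{lemlin}
Let $(r,v)$ be the solution of $r_t+\di v=0$, $v_t+\bar c^2\nabla r=0$ with the data $(r_0,v_0)$ of {\rm Theorem \ref{thm4}}. Then $(r,v)$ is not constant in the cone $\{|x|<\bar ct\}$.
\end{lem}

\begin{proof}
By rescaling, we may assume that $\bar c=1$. Write $(r,v)=(-\Phi_t,\nabla\Phi)$, where $\Phi$ solves the wave equation with $\Phi(0,x)=|x|f(x/|x|)$ and $\Phi_t(0,x)=-r_0(x)$. Suppose that $(r,v)$ is constant in the cone, so that $\Phi$ is affine there.

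Let $Y$ be a spherical harmonic of degree $k\ge2$. Let $f_Y$ and $g_Y$ be the coefficients of $f$ and $-r_0$ along $Y$. The coefficient of $\Phi$ along $Y$, divided by $|x|^k$, is a radial solution of the wave equation in dimension $n=d+2k$. Its data are $(f_Y|x|^{1-k},g_Y|x|^{-k})$, and it vanishes in the cone. By the formulas of spherical means \cite[\S2.4.1]{Ev}, its value at the origin is
\[
t^{1-k}\big(\alpha\,(2-k)A_{k-1}f_Y+\beta A_kg_Y\big),\qquad A_p:=\prod_{\substack{3\le i\le n-1\\ i\text{ odd}}}(i-p),
\]
with constants $\alpha,\beta>0$.

If $k$ is even, then $(2-k)A_{k-1}=0$ and $A_k\ne0$, so that $g_Y=0$. If $k$ is odd, then $A_k=0$ and $(2-k)A_{k-1}\ne0$, so that $f_Y=0$. Hence the even part of $r_0$ is constant, and the odd part of $\Phi(0,\cdot)$ is linear. This contradicts \eqref{even}.
\end{proof}

\begin{proof}[Proof of {\rm Theorem \ref{thm4}}]
Suppose that the theorem is false. Then there are admissible shock-free flows $\varphi_i$, bounded by $M$, and numbers $\varepsilon_i\to0$, such that the data of $\varepsilon_i^{-1}(\rho_i-1,u_i)$ converge to $(r_0,v_0)$ in $L^2(B_1)$. By homogeneity, they converge in $L^2_{\rm loc}$.

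\smallskip
{\bf 1}. We use the standard relative energy argument \cite{Da}. By \eqref{td}--\eqref{en},
\[
\mathcal E_t+\di\big(\rho u(\tfrac12|u|^2+\rho^{\gamma-1}-1)\big)\le0,\qquad
\mathcal E:=\tfrac12\rho|u|^2+\tfrac1\gamma\big(\rho^\gamma-1-\gamma(\rho-1)\big).
\]
For $0\le\rho\le M$ and $|u|\le M$, $\mathcal E$ is comparable to $|\rho-1|^2+|u|^2$, and the flux is bounded by a constant times $\mathcal E$. Integration over truncated cones shows that $\varepsilon_i^{-1}(\rho_i-1,u_i)$ is bounded in $L^\infty_{\rm loc}([0,\infty);L^2_{\rm loc})$. After division by $\varepsilon_i$, the nonlinear remainders in \eqref{td} are $O(\varepsilon_i)$ in $L^1_{\rm loc}$. Hence $\varepsilon_i^{-1}(\rho_i-1,u_i)$ converges weakly to the solution $(r,v)$ of Lemma \ref{lemlin}.

\smallskip
{\bf 2}. The functions $K_i-\varphi_i=h_i+\frac12|u_i-\xi|^2$ converge to $1+\frac12|\xi|^2$ in $L^1_{\rm loc}$. Their gradients $\xi-u_i$ are locally bounded uniformly in $i$, so the convergence is locally uniform. A maximum point $\xi_i$ of $\varphi_i$ satisfies $\xi_i=u_i(\xi_i)$, and thus $|\xi_i|\le M$. It follows that $\xi_i\to0$ and $h_i(\xi_i)\to1$.

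By Theorem \ref{thm1}, $(\rho_i,u_i)$ is constant in a ball whose center tends to $0$ and whose radius tends to $\bar c$. Hence $(r,v)$ is constant in $\{|x|<\bar ct\}$. This contradicts Lemma \ref{lemlin}.
\end{proof}

\appendix
\section{Two Examples}

\subsection{A closed sonic curve that is not a circle}\label{ex1}
Let $d=2$, with coordinates $(\xi,\eta)$. We solve \eqref{Req} with the Cauchy data
\[
R(\xi,0)=1+(1-\delta)\xi+\tfrac13\beta\xi^3,\qquad R_\eta(\xi,0)=0 .
\]
The line $\{\eta=0\}$ is non-characteristic by \eqref{DF}. For small $(\beta,\delta)$, the Cauchy--Kovalevskaya theorem gives a solution in a fixed neighborhood of the origin. It is analytic in $(\xi,\eta,\beta,\delta)$ and even in $\eta$.

For $\beta=\delta=0$, the equation gives $R_{\eta\eta}=1/(\mu^2R)$ on $\{\eta=0\}$. Hence $\lambda_{\eta\eta}(0,0)=\mu^{-4}-\mu^{-2}>0$. In general, $\lambda(\xi,0)=1-\delta+\beta\xi^2$. We fix a small $\beta>0$ and then take $\delta>0$ much smaller. Then $\lambda$ has a nondegenerate minimum $1-\delta$ at the origin. The subsonic component containing the origin is close, after rescaling, to an ellipse with unequal axes. Thus alternative (ii) of Theorem \ref{thm2} occurs even for analytic flows.

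\subsection{The role of the dimension}
Steps 2--3 of \S3 use only that the flow is subsonic, with $g>0$, in a collar along $\partial V$. For $d\ge4$, this does not imply \eqref{super}.

Radial flows with radial velocity $\upsilon$ at radius $\varrho$ are given by the orbits of
\[
\dot\varrho=(\varrho-\upsilon)^2-c^2,\qquad\dot\upsilon=(d-1)\frac{c^2\upsilon}{\varrho},\qquad\dot h=(\varrho-\upsilon)\dot\upsilon .
\]
At the equilibrium $(c_0,0,h_0)$, the eigenvalues are $0$, $2c_0$, and $(d-1)c_0$. The eigendirection of $2c_0$ corresponds to the state of rest. If $d\ge4$, then $(d-1)c_0>2c_0$, so the unstable manifold contains orbits with $\varrho<c_0$ and $\upsilon>0$ that are tangent to this direction. Along them, $g>0$ and $g=o(s)$, and they join the state of rest continuously at $\varrho=c_0$.

These flows are defined only outside a smaller ball. We do not know whether Theorem \ref{thm1} itself fails for $d\ge4$.

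\end{document}
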